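\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\title{Convergence of the coupled K\"ahler-Ricci flow\\ on toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\MA{\operatorname{MA}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\tr{\operatorname{tr}}

\begin{document}
\maketitle

\begin{abstract}
Hultgren characterized the existence of torus-invariant coupled K\"ahler-Ricci solitons on a toric Fano manifold by a barycenter condition. We show that the same condition is equivalent to global exponential convergence of an associated flow. In particular, on a toric Fano manifold the coupled K\"ahler-Ricci flow converges modulo automorphisms to a coupled soliton, for every decomposition of $c_1(X)$ and all initial metrics. The convergence theorem holds on every Fano manifold that carries such a soliton. We also extend the barycenter criterion from Fano polytopes to arbitrary convex bodies.
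\end{abstract}

\section{Introduction}
There are two standard ways to look for a canonical metric on a Fano manifold $X$. One can solve the K\"ahler-Einstein or soliton equation directly, or one can deform a given metric by the K\"ahler-Ricci flow. For toric $X$ both are well understood. A soliton always exists \cite{WangZhu}, and the flow converges to it modulo automorphisms. Convergence was first proved under symmetry assumptions on the initial metric \cite{Zhu,TZ07,TZZZ}. Dervan and Sz\'ekelyhidi \cite{DS} removed these assumptions, using the solution of the Hamilton-Tian conjecture.

Hultgren and Witt Nystr\"om \cite{HWN} introduced a coupled version of this theory. A \emph{decomposition} of $c_1(X)$ is a $k$-tuple of K\"ahler classes with $\sum_i\alpha_i=c_1(X)$. We fix one, and a \emph{tuple} will mean a $k$-tuple $\omega=(\omega_i)$ of K\"ahler metrics $\omega_i\in\alpha_i$. All vector fields are real holomorphic unless otherwise stated, $J$ is the complex structure and $n=\dim X$. A tuple is a \emph{coupled K\"ahler-Ricci soliton} with vector fields $V_1,\ldots,V_k$ if
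\begin{equation}\label{eq:soliton}
\Ric\omega_i-L_{V_i}\omega_i=\sum_j\omega_j,\qquad L_{JV_i}\omega_i=0,\qquad i=1,\ldots,k.
\end{equation}
When all $V_i$ vanish it is \emph{coupled K\"ahler-Einstein}.

Suppose $X$ is toric. The decomposition then corresponds to polytopes $P_1,\ldots,P_k\subset\R^n$ whose Minkowski sum is the anticanonical polytope. A vector $V\in\R^n$ defines the \emph{toric vector field} $\sum_l V^l\partial/\partial x_l$, where $x_l=\log|z_l|^2$. Put
$$\mathcal A_P(V)=\frac{\int_Pp\,e^{\langle V,p\rangle}dp}{\int_Pe^{\langle V,p\rangle}dp},\qquad b(P)=\mathcal A_P(0).$$
Hultgren \cite[Theorems 1 and 2]{Hultgren} proved that, for toric $V_i$, equation \eqref{eq:soliton} has an $(S^1)^n$-invariant solution if and only if
\begin{equation}\label{eq:bar}
\sum_i\mathcal A_{P_i}(V_i)=0,
\end{equation}
and that for $V_i=0$ this is equivalent to K-polystability.

We study the flow
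\begin{equation}\label{eq:flow}
\partial_t\omega_i=-\Ric\omega_i+L_{V_i}\omega_i+\sum_j\omega_j,\qquad i=1,\ldots,k,
\end{equation}
which we call the \emph{$V$-flow}. For $V_i=0$ it is the coupled K\"ahler-Ricci flow proposed in \cite{Hultgren}, with time oriented so that the system is parabolic. Hultgren expected that flow to converge to the solitons with $V_1=\ldots=V_k$, and suggested that the other solitons should arise from a more general flow.

Call a tuple \emph{admissible} if each of its metrics is invariant under all the differences $JV_i-JV_j$. When $V_1=\ldots=V_k$, every tuple is admissible. We say that $\omega(t)$ \emph{converges exponentially} to a tuple $\omega^\infty$ if there is $c>0$ with $\|\omega(t)-\omega^\infty\|_{C^m}=O(e^{-ct})$ for every $m$. Our main theorem is the following strengthening of Hultgren's.

\begin{theorem}\label{thm:toric}
Let $X$ be a toric Fano manifold, $(\alpha_i)$ a decomposition of $c_1(X)$ and $V_1,\ldots,V_k$ toric vector fields. The $V$-flow exists for all time from every admissible tuple, and the following are equivalent:
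\begin{itemize}
\item[(i)] $\sum_i\mathcal A_{P_i}(V_i)=0$.
\item[(ii)] Equation \eqref{eq:soliton} has a solution, not assumed to be torus-invariant.
\item[(iii)] From some admissible tuple, the $V$-flow converges smoothly to a tuple.
\item[(iv)] From every admissible tuple, the $V$-flow converges exponentially to a solution of \eqref{eq:soliton}.
\end{itemize}
In this case all solutions of \eqref{eq:soliton} are pullbacks of a single $(S^1)^n$-invariant solution by automorphisms that preserve each $V_i$.
\end{theorem}

For equal vector fields this confirms Hultgren's expectation, with no hypothesis on the initial metrics.

\begin{corollary}\label{cor:flow}
Let $X$ be a toric Fano manifold and $V$ the unique toric vector field with $\sum_i\mathcal A_{P_i}(V)=0$. From any initial tuple the coupled K\"ahler-Ricci flow $\omega(t)$ exists for all time, and $\exp(tV)^*\omega(t)$ converges exponentially to a coupled soliton with $V_1=\ldots=V_k=V$. The flow $\omega(t)$ itself converges if and only if $\sum_ib(P_i)=0$, that is, if and only if $(\alpha_i)$ is K-polystable.
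\end{corollary}

The convergence statement does not depend on the toric structure.

\begin{theorem}\label{thm:conv}
Let $X$ be any Fano manifold and $\omega^*$ a coupled K\"ahler-Ricci soliton with commuting vector fields $V_1,\ldots,V_k$. From every admissible tuple the $V$-flow exists for all time and converges exponentially to $g^*\omega^*$, for some $g\in\Aut_0(X)$ that preserves each $V_i$.
\end{theorem}

\begin{remark}
The existence theory of \cite{Hultgren} has been extended to horosymmetric manifolds \cite{DelcroixHultgren} and to toric Sasaki manifolds \cite{FutakiZhang}. For rational decompositions on general Fano manifolds, Fujita and Hashimoto \cite{FH} characterized the existence of coupled K\"ahler-Einstein metrics by reduced uniform Ding stability. On the dynamical side, Takahashi \cite{Tak19} proved smooth convergence of a coupled Ricci iteration when a coupled K\"ahler-Einstein metric exists and $\Aut(X)$ is discrete. Nakamura \cite{Nakamura} showed that the coupled K\"ahler-Ricci flow is a gradient flow of a coupled $H$-functional, and pointed out that its long-time existence had not been established. For $k=1$, convergence modulo automorphisms is the theorem of \cite{DS}. Our proof uses neither Perelman's estimates nor any compactness theory for Ricci flows.
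\end{remark}

\begin{remark}
When the $V_i$ are distinct, admissibility is what gives the flow a monotone functional. We do not know whether it can be dropped in that case.
\end{remark}

The next result does not assume that a soliton exists. Let $S\subset\Aut_0(X)$ be a compact torus, possibly trivial. Let $G$ be the identity component of its centralizer and $\M$ the set of $S$-invariant tuples. Fix vector fields $Y_1,\ldots,Y_k$ with $JY_i\in\Lie S$. The functional $H$ and the $L^1$-type distance $d$ on $\M$ are defined in Sections~\ref{sec:higher} and~\ref{sec:C0}.

\begin{theorem}\label{thm:general}
Let $X$ be any Fano manifold. From every tuple in $\M$ the $Y$-flow exists for all time, and $H$ decreases along it to $\inf_\M H$. The following are equivalent:
\begin{itemize}
\item[(i)] $\M$ contains a coupled soliton with vector fields $Y_i+W$, for some $W\in\Lie G$.
\item[(ii)] $H$ attains its infimum on $\M$.
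\item[(iii)] For some solution $\omega(t)\in\M$ of the $Y$-flow there are $t_j\to\infty$ and $g_j\in G$ such that the sequence $g_j^*\omega(t_j)$ is $d$-bounded.
\end{itemize}
\end{theorem}

In the toric case we verify (iii) by a coercivity estimate for the coupled Ding functional. Hultgren asked for such an estimate in order to solve the real Monge-Amp\`ere system beyond Fano polytopes. It gives the following theorem, whose case $k=1$ is due to Berman and Berndtsson \cite{BB}.

\begin{theorem}\label{thm:convex}
Let $P_1,\ldots,P_k\subset\R^n$ be convex bodies and $w_i$ smooth positive probability densities on $P_i$. The system
\begin{equation}\label{eq:real}
w_i(\nabla f_i)\det D^2f_i=e^{-\sum_jf_j},\qquad i=1,\ldots,k,
\end{equation}
has a smooth convex solution, with each $\nabla f_i$ a diffeomorphism from $\R^n$ onto the interior of $P_i$, if and only if $\sum_i\int_{P_i}p\,w_i(p)dp=0$.
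\end{theorem}

The main difficulty in Theorem~\ref{thm:conv} is that the initial metrics need not be invariant under $JV_i$, so the modified Ding functional is not available. We replace it by an integral estimate, Lemma~\ref{lemma:key}. This shows both that $H$ tends to its infimum and that the flow moves a bounded distance in unit time, uniformly over bounded families of initial potentials. The estimate compares the flow with geodesics, an idea that goes back to He \cite{He}, Darvas and He \cite{DarvasHe} and Hisamoto \cite{Hisamoto}. We use a weighted version of Lempert's principle of least action \cite{Lempert}, and we truncate the Lagrangian so that its error term controls the speed. A smoothing estimate then lets us run a continuity argument in the initial data, as Tian and Zhu did for $k=1$ \cite{TZ13}.

Section~\ref{sec:higher} contains long-time existence and convergence near a soliton. In Section~\ref{sec:C0} we prove the integral estimate and the smoothing estimate, and deduce Theorems~\ref{thm:conv} and~\ref{thm:general}. Theorem~\ref{thm:convex}, Theorem~\ref{thm:toric} and Corollary~\ref{cor:flow} are proved in Section~\ref{sec:toric}.

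\section{Higher order estimates and openness}\label{sec:higher}
In this section and the next, $X$ is any Fano manifold and $S,G,\M,Y_i$ are as in Theorem~\ref{thm:general}. A \emph{soliton} will mean a tuple as in item (i) of that theorem. The group $G$ is a closed complex subgroup of $\Aut(X)$. It preserves each $Y_i$, and so it maps solutions of the $Y$-flow to solutions. For $W\in\Lie G$ and $V_i=Y_i+W$, a curve $\omega(t)$ solves the $Y$-flow exactly when $\exp(tW)^*\omega(t)$ solves the $V$-flow.

The action of $G$ is \emph{proper}: if $\omega^j$ and $g_j^*\omega^j$ both converge uniformly to tuples, then $g_j$ has a convergent subsequence in $G$. Indeed, the holomorphic maps $g_j^{\pm1}$ are then uniformly Lipschitz.

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. For a K\"ahler form $\frac{\sqrt{-1}}{2\pi}g_{a\bar b}dz^a\wedge d\bar z^b$ and real functions $f,h$, put $\langle df,dh\rangle=\operatorname{Re}(g^{a\bar b}f_ah_{\bar b})$. Gradients are taken with respect to this product. If the gradient $Z$ of $f$ with respect to $\omega_i$ is holomorphic, then $L_Z\omega_i=dd^cf$ and $L_{JZ}\omega_i=0$. Conversely, since $H^{0,1}(X)=0$, every holomorphic $Z$ with $L_{JZ}\omega_i=0$ is such a gradient.

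Fix $\theta\in\M$ and a volume form $\Omega$ with $\Ric\Omega=\sum_i\theta_i$. Define $h_i$ by $dd^ch_i=L_{Y_i}\theta_i$ and $\int_Xe^{h_i}\theta_i^n=1$. For $\omega=(\theta_i+dd^c\phi_i)\in\M$ put
$$\MA_i(\phi_i)=e^{h_i+Y_i\phi_i}\omega_i^n,\qquad \Delta_i=\tr_{\omega_i}dd^c+Y_i.$$
The function $h_i+Y_i\phi_i$ has $\omega_i$-gradient $Y_i$, so its extrema are attained at zeros of $Y_i$. Hence
\begin{equation}\label{eq:Ybound}
|Y_i\phi_i|\leq C
\end{equation}
with $C$ independent of $\phi_i$. Moreover,
\begin{equation}\label{eq:parts}
\int_X(\Delta_if)h\MA_i=-\int_X\langle df,dh\rangle_{\omega_i}\MA_i.
\end{equation}
The variation of $\MA_i$ in the direction $f$ is $(\Delta_if)\MA_i$, so $\MA_i$ is always a probability measure. Now define
$$\Lambda(\phi)=-\log\int_Xe^{-\sum_j\phi_j}\Omega,\qquad \mu=e^{\Lambda(\phi)-\sum_j\phi_j}\Omega,$$
$$u_i=\log\frac{\MA_i}{\mu},\qquad H=-\sum_i\int_Xu_i\,d\mu.$$
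By Jensen's inequality $H\geq0$. For $Y_i=0$ this is the functional of \cite{Nakamura}. The objects $\MA_i$, $\mu$ and $u_i$ depend only on $\omega$ and are $G$-equivariant, so $H$ is $G$-invariant.

The right hand side of the $Y$-flow equals $dd^cu_i$. The flow can therefore be written in either of the forms
\begin{align}
\dot\phi_i&=u_i,\label{eq:norm}\\
\dot\phi_i&=\log\frac{\MA_i(\phi_i)}{\Omega}+\sum_j\phi_j.\label{eq:unnorm}
\end{align}
If $\phi$ solves \eqref{eq:norm}, then $(\phi_i+a(t))$ solves \eqref{eq:unnorm}, where
\begin{equation}\label{eq:ode}
\dot a=ka+\Lambda(\phi),\qquad a(0)=0.
\end{equation}
The system \eqref{eq:unnorm} is strictly parabolic and is coupled only in the terms of order zero, so it is solvable for a short time. By the maximum principle, $\max_i\sup_X\phi_i$ and $\max_i\sup_X(-\phi_i)$ are bounded above on finite time intervals, each in terms of its own initial value. Likewise, the uniform distance between two solutions grows at most by the factor $e^{kt}$. In particular, solutions are unique and remain $S$-invariant.

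The following inequality is due to Takahashi \cite[Proposition 2.4]{Tak21}.

\begin{lemma}\label{lemma:poincare}
Let $f_1,\ldots,f_k$ be smooth complex valued functions and $F=\sum_if_i$. Then
$$\int_X\Big|F-\int_XFd\mu\Big|^2d\mu\leq\sum_i\int_X|\bar\partial f_i|^2_{\omega_i}d\mu.$$
If equality holds, the $(1,0)$-gradients of the $f_i$ with respect to the $\omega_i$ are all the same holomorphic vector field.
\end{lemma}
\begin{proof}
Let $Z_i$ be these gradients, and let $Z$ be the $(1,0)$-gradient of $F$ with respect to $\hat\omega=\sum_i\omega_i$. Since $\Ric\mu=\hat\omega$, Futaki's weighted Poincar\'e inequality \cite[Section 2.4]{Futaki} bounds the left hand side by $\int|Z|^2_{\hat\omega}d\mu$, with equality only if $Z$ is holomorphic. From $\sum_i\omega_i(Z_i,\cdot)=\hat\omega(Z,\cdot)$ we get
$$\sum_i|Z_i|^2_{\omega_i}-|Z|^2_{\hat\omega}=\sum_i|Z_i-Z|^2_{\omega_i},$$
and the lemma follows.
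\end{proof}

\begin{lemma}\label{lemma:monotone}
Along \eqref{eq:norm} we have $\dot\Lambda=-H$ and $\dot H\leq0$. Moreover, $\dot H(t)=0$ if and only if $\omega(t)$ is a soliton. The $Y$-flow from a soliton $\omega$ with vector fields $Y_i+W$ is $\exp(-tW)^*\omega$.
\end{lemma}
\begin{proof}
The first and last statements are immediate, and the last shows that $H$ is constant along the flow from a soliton. Put $U=\sum_i u_i+H$, which has $\mu$-mean zero. Then $\dot\mu=-U\mu$ and $\dot u_i=\Delta_iu_i+U$. Since $\mu=e^{-u_i}\MA_i$, equation \eqref{eq:parts} gives
$$\dot H=-\sum_i\int_X|du_i|^2_{\omega_i}d\mu+\int_XU^2d\mu.$$
By Lemma~\ref{lemma:poincare} this is nonpositive. If it vanishes, the $u_i$ have a common holomorphic gradient $-W$, which is $S$-invariant. Then $dd^cu_i=-L_W\omega_i$ and $L_{JW}\omega_i=0$, which is \eqref{eq:soliton} for $V_i=Y_i+W$.
\end{proof}

\subsection{Higher order estimates}
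The next lemma adapts the smoothing estimates for a single equation (see \cite{SzT}) to the system.

\begin{lemma}\label{lemma:higher}
Let $\phi$ be an $S$-invariant solution of \eqref{eq:unnorm} on $[0,T)$, $T<\infty$, with $|\phi_i|\leq K$ for all $i$. For $\delta>0$ and $t\in[\delta,T)$ we have $\omega_i\geq\theta_i/C$ and $\|\phi_i\|_{C^m}\leq C_m$. The constants depend on the solution only through $K$, $T$ and $\delta$. In particular, the $Y$-flow exists for all time from every tuple in $\M$.
\end{lemma}
\begin{proof}
Put $\Box_i=\partial_t-\Delta_i$, $\sigma_i=\tr_{\omega_i}\theta_i$ and $\tau_i=\tr_{\theta_i}\omega_i$. By \eqref{eq:Ybound},
$$\Box_i\dot\phi_i=\sum_j\dot\phi_j,\qquad\Box_i\phi_i=\dot\phi_i+\sigma_i+O(1),\qquad\omega_i^n=e^{\dot\phi_i+O(1)}\theta_i^n.$$
Below, extrema are taken over $X\times[0,T']$, with $T'<T$, and also over the index $i$. The test functions are bounded at $t=0$, so we only consider extrema with $t>0$.

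\paragraph{Step 1: $t|\dot\phi_i|\leq C$.}
Let $A=kT+2$. At a maximum of $t\dot\phi_i-A\phi_i$ we have $t\dot\phi_j\leq t\dot\phi_i+2AK$ for all $j$. Hence
$$0\leq\Box_i(t\dot\phi_i-A\phi_i)\leq(1+kt-A)\dot\phi_i+C,$$
so $\dot\phi_i\leq C$ at that point. At a minimum of $t\dot\phi_i+\phi_i$ we have $t\dot\phi_j\geq t\dot\phi_i-2K$. The inequality between the arithmetic and geometric means gives $\sigma_i\geq ce^{-\dot\phi_i/n}$. Hence
$$0\geq(2+kt)\dot\phi_i+ce^{-\dot\phi_i/n}-C,$$
so $\dot\phi_i\geq-C$ at that point. This proves Step 1.

\paragraph{Step 2: the Laplacian estimate.}
After moving the time origin to $\delta/3$ we may assume that $|\dot\phi_i|\leq C$. Then $\omega_i^n$ is comparable to $\theta_i^n$, so $\tau_i\leq C\sigma_i^{n-1}$. We use the Aubin-Yau inequality
$$\tr_{\omega_i}dd^c\log\tau_i\geq-\frac{\tr_{\theta_i}\Ric\omega_i}{\tau_i}-C\sigma_i$$
and the bound $\tr_{\theta_i}L_{Y_i}\omega_i\leq Y_i\tau_i+C\tau_i$. Together with the flow equation they give
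$$\Box_i\log\tau_i\leq C_1\sigma_i+C_1\sum_j\frac{\tau_j}{\tau_i}.$$
Let $A=C_1T+1$. At a maximum of $t\log\tau_i-A\phi_i$ we have $\tau_j/\tau_i\leq e^{2AK/t}$ for all $j$, and therefore
$$0\leq\log\tau_i-\sigma_i+Ce^{2AK/t}.$$
Since $\log\tau_i\leq\sigma_i/2+C$, we get $\sigma_i\leq Ce^{2AK/t}$ and then $t\log\tau_i\leq C$ at that point. Thus $t\log\tau_i\leq C$ everywhere. In the original time variable, $\theta_i/C\leq\omega_i\leq C\theta_i$ for $t\geq2\delta/3$.

\paragraph{Step 3: higher derivatives.}
Now $\Box_i$ is uniformly parabolic, and $\dot\phi_i$ and $\Box_i\dot\phi_i$ are bounded. The Krylov-Safonov estimate gives an interior H\"older bound for $\dot\phi_i$. The Laplacian bound gives a H\"older bound for $\phi_j$ and $Y_j\phi_j$ at each time. So $\omega_i^n/\theta_i^n$ is H\"older bounded at each time, and the $C^{2,\beta}$-estimate of \cite{Wang} applies. As $\phi_i$ is Lipschitz in $t$, interpolation shows that its second derivatives are also H\"older in $t$. Differentiating \eqref{eq:unnorm} and applying the parabolic Schauder estimates repeatedly, to all $i$ at once, bounds the higher derivatives.

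Since $|\phi_i|$ is bounded on finite time intervals, long-time existence follows.
\end{proof}

\subsection{Openness}
Let $\omega^*$ be a soliton with vector fields $V_i=Y_i+W$. Let $G_W$ be the subgroup of $G$ that preserves $W$. It maps solutions of the $V$-flow to solutions.

\begin{lemma}\label{lemma:local}
There is a $C^\infty$-neighborhood $\U$ of $\omega^*$ in $\M$ such that the $V$-flow from any point of $\U$ converges exponentially to $g^*\omega^*$ for some $g\in G_W$.
\end{lemma}
\begin{proof}
Take $\theta=\omega^*$. The $V$-flow and its linearization at $0$ are
$$\dot\phi_i=\log\frac{\omega_i^n}{\theta_i^n}+V_i\phi_i+\sum_j\phi_j,\qquad(\cL f)_i=\tr_{\theta_i}dd^cf_i+V_if_i+\sum_jf_j.$$
Both descend to the Banach space $B$ of $k$-tuples of $S$-invariant $C^{2,\beta}$-functions modulo constants. Let $\mu$ be the measure associated with $\omega^*$, and represent elements of $B$ by functions of $\mu$-mean zero.

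By \eqref{eq:soliton}, the $\theta_i$-gradient of $\log(\mu/\theta_i^n)$ is $V_i$. Hence $\cL$ is self-adjoint on $L^2(\mu)^k$. So is the operator $(\cL'f)_i=(\cL f)_i+\sqrt{-1}(JV_i)f_i$ on complex valued functions, and
$$-\sum_i\int_X(\cL'f)_i\bar f_i\,d\mu=\sum_i\int_X|\bar\partial f_i|^2_{\theta_i}d\mu-\int_X\Big|\sum_if_i\Big|^2d\mu.$$
Both operators preserve the mean zero condition, and their quadratic forms agree on real $f$. By Lemma~\ref{lemma:poincare}, both are nonpositive on functions of mean zero.

Suppose $f\in B$ and $\cL f=0$. By the equality case of Lemma~\ref{lemma:poincare}, the $f_i$ have a common holomorphic gradient $Z\in\Lie G$. Since $\cL'$ is nonpositive and its quadratic form vanishes at $f$, we also have $\cL'f=0$, so $(JV_i)f_i=0$. Thus $Z$ commutes with $JV_i$, and hence with $W$. We have shown that every $f\in\ker\cL$ satisfies $dd^cf_i=L_Z\theta_i$ for some $Z\in\Lie G_W$ that depends linearly on $f$.

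Let $\Pi$ be the orthogonal projection onto $\ker\cL$. The spectrum of $\cL$ is discrete, so by parabolic smoothing we may fix $T$ with $\|e^{T\cL}-\Pi\|\leq1/8$ on $B$. We apply the implicit function theorem in parabolic H\"older spaces on $X\times[0,T]$. For small $f\in B$, the solution with $\phi(0)=f$ then satisfies
$$\|\phi(t)\|\leq C\|f\|\quad(0\leq t\leq T),\qquad\|\phi(T)-e^{T\cL}f\|\leq C\|f\|^2.$$
Let $Z$ correspond to $\Pi f$, and let $\psi$ be the potential of $\exp(Z)^*\theta$. Then $|Z|\leq C\|f\|$ and $\|\psi-\Pi f\|\leq C\|f\|^2$. The tuple $\exp(-Z)^*\omega(T)$ has potential $(\phi(T)-\psi)\circ\exp(-Z)$. For small $f$ its norm is at most
$$2\big(\|f\|/8+C\|f\|^2\big)\leq\|f\|/2.$$

We now iterate. We obtain a geometrically convergent sequence $g_N\in G_W$ such that the potential of $g_N^*\omega(t)$ has norm $O(2^{-N})$ for $t\in[NT,(N+1)T]$. So $\omega(t)$ converges in $C^0$, at an exponential rate, to $g^*\omega^*$, where $g=\lim g_N^{-1}$. Lemma~\ref{lemma:higher}, applied to the $Y$-flow from $\omega(t)$, bounds $\omega(t+1)$ in every $C^m$ uniformly in $t$. Interpolation finishes the proof.
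\end{proof}

\section{$C^0$-estimates}\label{sec:C0}
We first recall some pluripotential theory in a single class $\alpha_i$, and drop the index $i$. A \emph{potential} is a smooth $S$-invariant function $\phi$ with $\theta+dd^c\phi>0$. We write $x_\pm=\max(\pm x,0)$.

By \eqref{eq:parts} there is a functional $E$ with differential $\MA$ and $E(0)=0$, and it is concave along line segments:
\begin{equation}\label{eq:concave}
E(\phi)-E(\psi)\leq\int_X(\phi-\psi)\MA(\psi).
\end{equation}
An invariant $\theta$-plurisubharmonic function with bounded Laplacian is a limit of potentials in $W^{2,q}$ for every $q<\infty$. To see this, mollify in charts, patch with a partition of unity, multiply by a constant slightly less than $1$ and average over $S$. Hence $E$, $\MA$ and \eqref{eq:concave} extend to such functions. We write $E^0$ for the functional $E$ in the case $Y=0$.

We will use the following known results.
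\begin{itemize}
\item[(A)] Two potentials are joined by a unique weak geodesic. It is invariant, of class $C^{1,1}$, and increasing in its endpoints \cite{Chen,CTW}. The functional $E$ is affine along it \cite{BWN}, \cite[Lemma 3]{Lahdili}.
\item[(B)] If $\gamma_i$ is a weak geodesic in $\alpha_i$ for each $i$, then $\Lambda(\gamma_1(t),\ldots,\gamma_k(t))$ is convex in $t$. This is Berndtsson's theorem \cite{Berndtsson}, applied to the subgeodesic $\sum_i\gamma_i$.
\item[(C)] The largest $\theta$-plurisubharmonic function below finitely many smooth functions has bounded Laplacian \cite[Theorem 2.5]{DR}. Its Monge-Amp\`ere measure is carried by the set where it equals one of them.
\item[(D)] The length $\iint|\dot\phi|\,\omega^n dt/\int_X\theta^n$ of paths of K\"ahler potentials defines a metric $d_1$. A set is $d_1$-bounded if and only if $\sup_X\phi$ is bounded above and $E^0(\phi)$ is bounded below on it \cite{Darvas}. On such a set, $\int_Xe^{-q\phi}\Omega$ is bounded for each $q>0$ \cite[Proposition 1.4]{BBEGZ}.
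\end{itemize}
For tuples with potentials $\phi$ and $\phi'$ we put
$$d(\omega,\omega')=\sum_i\min_{c\in\R}d_1(\phi_i,\phi_i'+c).$$
This is a $G$-invariant metric on $\M$, and $d(\omega,\omega')\leq\sum_i\sup_X|\phi_i-\phi_i'|$.

\subsection{The integral estimate}

\begin{lemma}\label{lemma:envelope}
Let $\phi_t$, $0\leq t\leq T$, be a piecewise smooth path of potentials, and let $\epsilon>0$. There is a potential $\rho$ such that $\rho\leq\phi_t$ for all $t$ and
$$E(\phi_0)-E(\rho)\leq\int_0^T\!\!\int_X(\dot\phi_t)_-\MA(\phi_t)\,dt+\epsilon.$$
\end{lemma}
\begin{proof}
Take a partition $0=t_0<\ldots<t_N=T$. Let $\rho_j$ be the largest $\theta$-plurisubharmonic function below $\phi_{t_0},\ldots,\phi_{t_j}$. By (C), $\MA(\rho_j)$ is absolutely continuous and is carried by the sets $\{\rho_j=\phi_{t_l}\}$ with $l\leq j$.

For $l<j$ we have $\rho_{j-1}=\rho_j$ on this set, because $\rho_j\leq\rho_{j-1}\leq\phi_{t_l}$. On $\{\rho_j=\phi_{t_j}\}$ the first and second derivatives of $\rho_j$ and $\phi_{t_j}$ agree almost everywhere, so $\MA(\rho_j)=\MA(\phi_{t_j})$ there. By \eqref{eq:concave} and $\rho_{j-1}\leq\phi_{t_{j-1}}$,
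$$E(\rho_{j-1})-E(\rho_j)\leq\int_X(\rho_{j-1}-\rho_j)\MA(\rho_j)\leq\int_X(\phi_{t_j}-\phi_{t_{j-1}})_-\MA(\phi_{t_j}).$$
Sum over $j$. As the mesh tends to zero, the right hand side tends to the integral in the statement, and $\rho_N\leq\min_t\phi_t+o(1)$. We obtain $\rho$ by approximating $\rho_N$ uniformly by a potential and subtracting a small constant.
\end{proof}

For $M\in\R$ define
$$\chi(x)=\begin{cases}e^{-x},&x\leq M,\\ e^{-M}(1+M-x),&x\geq M.\end{cases}$$
This function is convex, and for all $x\in\R$ and $y\leq M$ it satisfies
\begin{equation}\label{eq:chi}
e^{-y}(1+y-x)\leq\chi(x)\leq e^{-x}-e^{-M}(x-M-1)_+.
\end{equation}
When $Y=0$, the next lemma is a case of the main theorem of \cite{Lempert}.

\begin{lemma}\label{lemma:action}
Let $\phi_t$ be as in Lemma~\ref{lemma:envelope}. Let $\gamma_t$, $0\leq t\leq T$, be the weak geodesic with the same endpoints, and put $\ell=\dot\gamma_0$. Then
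$$T\int_X\chi(\ell)\MA(\phi_0)\leq\int_0^T\!\!\int_X\chi(\dot\phi_t)\MA(\phi_t)\,dt.$$
\end{lemma}
\begin{proof}
We first prove the inequality with $x_-$ in place of $\chi(x)$. Take $\rho$ from Lemma~\ref{lemma:envelope}, and let $\gamma'_t$, $0\leq t\leq T$, be the weak geodesic from $\phi_0$ to $\rho$. By (A), $\gamma'_t\leq\min(\phi_0,\gamma_t)$. By (A) and \eqref{eq:concave},
$$\frac tT\big(E(\rho)-E(\phi_0)\big)=E(\gamma_t')-E(\phi_0)\leq-\int_X(\gamma_t-\phi_0)_-\MA(\phi_0).$$
Dividing by $t$ and letting $t\to0$ gives $T\int\ell_-\MA(\phi_0)\leq E(\phi_0)-E(\rho)$. Letting $\epsilon\to0$ proves the inequality for $x_-$.

Applying this to the path $\phi_t-\lambda t$ gives the inequality for $(x-\lambda)_-$, for every $\lambda\in\R$. Since $\MA$ has mass one, a large $\lambda$ gives it for $-x$ as well. The lemma now follows from the identity
\[\chi(x)=e^{-M}(1+M-x)+\int_{-\infty}^M(x-\lambda)_-\,e^{-\lambda}d\lambda.\qedhere\]
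\end{proof}

We now return to tuples.

\begin{lemma}\label{lemma:key}
Let $\psi$ be any $k$-tuple of potentials and put $M=\max_i\sup_Xu_i(\psi)$. Let $\phi(t)$ be an $S$-invariant solution of \eqref{eq:norm} with $|\phi_i(0)-\psi_i|\leq R$ for all $i$. Then, for every $T>0$,
\begin{equation}\label{eq:key}
\int_0^T\Big(H(\phi(t))-H(\psi)+e^{-M}\sum_i\int_X(u_i-M-1)_+\MA_i\Big)dt\leq C,
\end{equation}
where $u_i$ and $\MA_i$ are evaluated at $\phi(t)$, and $C=k(e^R+R)+H(\psi)$.
\end{lemma}
\begin{proof}
For each $i$, follow the line segment from $\psi_i$ to $\phi_i(0)$ in unit time, and then follow the flow until time $T$. Let $\ell_i$ be the initial velocity of the weak geodesic from $\psi_i$ to $\phi_i(T)$, parametrized by $[0,T+1]$. Put
$$I=(T+1)\sum_i\int_X\chi(\ell_i)\MA_i(\psi_i).$$
Along the flow $\int e^{-u_i}\MA_i=\int d\mu=1$. Lemma~\ref{lemma:action} and the second inequality in \eqref{eq:chi} therefore give
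$$I\leq ke^R+kT-e^{-M}\sum_i\int_0^T\!\!\int_X(u_i-M-1)_+\MA_i\,dt.$$

For a lower bound, use the first inequality in \eqref{eq:chi} with $y=u_i(\psi)$. The measure $e^{-u_i(\psi)}\MA_i(\psi_i)=\mu_\psi$ does not depend on $i$, so
$$I\geq(T+1)\big(k-H(\psi)\big)-(T+1)\int_X\sum_i\ell_i\,d\mu_\psi.$$
The last integral is the initial derivative of $\Lambda$ along the geodesics. By (B) and Lemma~\ref{lemma:monotone},
$$(T+1)\int_X\sum_i\ell_i\,d\mu_\psi\leq\Lambda(\phi(T))-\Lambda(\psi)\leq kR-\int_0^TH(\phi(t))\,dt.$$
Combining the three inequalities proves \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lemma:speed}
Along every solution of the $Y$-flow in $\M$, the functional $H$ decreases to $H_*=\inf_\M H$. The minimizers of $H$ are exactly the solitons. If a soliton exists, then for all $t>0$
\begin{equation}\label{eq:speed}
H(\omega(t))\leq H_*+\frac{C_0}{t},\qquad d(\omega(t),\omega(t+1))\leq C_0,
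\end{equation}
where $C_0$ depends on the solution only through a bound for $\max_i\sup_X|\phi_i(0)|$.
\end{lemma}
\begin{proof}
By monotonicity and \eqref{eq:key}, $H(\omega(T))\leq H(\psi)+C/T$ for every $\psi$. This gives the first statement. Hence a tuple minimizes $H$ exactly when $H$ is constant along its flow, and the second statement follows from Lemma~\ref{lemma:monotone}.

Now let $\psi$ be the potential of a soliton. We get the first inequality in \eqref{eq:speed}. Moreover, $H(\phi(t))\geq H(\psi)$, so \eqref{eq:key} bounds the time integral of $\int(u_i-M-1)_+\MA_i$. Since
$$|u_i|\leq e^{-u_i}+(u_i-M-1)_++|M|+1,$$
the integral of $\int|u_i|\MA_i$ over $[t,t+1]$ is bounded. By \eqref{eq:Ybound}, $\omega_i^n\leq C\MA_i$. So the $d_1$-length of $\phi_i$ over $[t,t+1]$ is bounded.
\end{proof}

\subsection{Smoothing}
Next we turn a bound on $d$ into a $C^0$-estimate at later times. The barrier below is of the type used by Guedj and Zeriahi \cite{GZ}. The coupling term is controlled by Lemma~\ref{lemma:envelope}.

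\begin{lemma}\label{lemma:smoothing}
For each $A>0$ there is a $C^\infty$-compact set $\K_A\subset\M$ with the following property. If $\omega(t)\in\M$ solves the $Y$-flow and $d(\theta,\omega(0))\leq A$, then $\omega(1)\in\K_A$.
\end{lemma}
\begin{proof}
All constants depend on the solution only through $A$. Let $\phi$ be a corresponding solution of \eqref{eq:norm} with $d_1(0,\phi_i(0))\leq A$. By (D), $\phi_i(0)\leq C$ and $E^0_i(\phi_i(0))\geq-C$. Furthermore,
$$\int_X(u_i)_-\,\omega_i^n\leq C\int_Xe^{-u_i}\MA_i=C.$$
Lemma~\ref{lemma:envelope}, applied to $E^0_i$, gives potentials $\rho_i$ with $E_i^0(\rho_i)\geq-C$ and $\rho_i\leq\phi_i(t)$ for $t\in[0,1]$. In particular $\rho_i\leq C$. By (D), $e^{-\rho_i}$ is bounded in every $L^q$. Therefore
$$-C\leq\Lambda(\rho)\leq\Lambda(\phi(t))\leq\Lambda(\phi(0))\leq C,$$
and the function $a$ in \eqref{eq:ode} is bounded on $[0,1]$. After subtracting a constant from each $\rho_i$, we may thus assume that $\phi$ solves \eqref{eq:unnorm}. On $[0,1]$ we then have $\phi_i\leq C$ by the maximum principle, and
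\begin{equation}\label{eq:super}
\dot\phi_i\geq\log\frac{\omega_i^n}{\theta_i^n}+\sum_j\rho_j-C_2.
\end{equation}

Fix $i$. By Yau's theorem \cite{Yau} there are a constant $c>0$ and a potential $\eta$ with
$$(\theta_i+dd^c\eta)^n=c\,e^{-2\rho_i-\sum_j\rho_j}\theta_i^n,\qquad\sup_X\eta=0.$$
Here $|\log c|\leq C$, and the density is bounded in $L^2$. Ko\l odziej's estimate \cite{Kolodziej} gives $|\eta|\leq C$. For $s\in[1/2,1]$ and $t\in[0,s]$ put
$$\zeta=(1-t/s)\rho_i+(t/s)\eta+n(t\log t-t)-Nt.$$
For $t>0$ we have
$$\dot\zeta\leq-2\rho_i+n\log t+C-N,$$
$$\log\frac{(\theta_i+dd^c\zeta)^n}{\theta_i^n}+\sum_j\rho_j\geq-2\rho_i+n\log t-C.$$
For a large uniform $N$, the function $\zeta$ therefore satisfies the strict reverse of \eqref{eq:super}. Since $\zeta(0)=\rho_i\leq\phi_i(0)$, the maximum principle gives $\phi_i(s)\geq\zeta(s)\geq-C$. Thus $|\phi_i|\leq C$ on $[1/2,1]$, and Lemma~\ref{lemma:higher} applies.
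\end{proof}

\subsection{Proof of Theorems~\ref{thm:conv} and~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first statement and the equivalence of (i) and (ii) are contained in Lemmas~\ref{lemma:higher} and~\ref{lemma:speed}. The flow from a soliton stays in one $G$-orbit, so (i) implies (iii). If (iii) holds, then by Lemma~\ref{lemma:smoothing} a subsequence of $g_j^*\omega(t_j+1)$ converges smoothly in $\M$. The value of $H$ at the limit is $\lim_tH(\omega(t))=H_*$, which gives (ii).
\end{proof}

\begin{lemma}\label{lemma:invariance}
If $\omega$ solves \eqref{eq:soliton} and the $V_i$ commute, then every $\omega_j$ is invariant under every $JV_i$.
\end{lemma}
\begin{proof}
The map $g=\exp(sJV_i)$ preserves $\omega_i$ and all the $V_j$. By the $i$th equation it preserves $\sum_l\omega_l$. Write $g^*\omega_j=\omega_j+dd^cf$. Comparing the $j$th equation with its pullback shows that
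$$\log\frac{(\omega_j+dd^cf)^n}{\omega_j^n}+V_jf$$
is constant. Evaluating at a maximum and at a minimum of $f$ shows that the constant is zero. By the strong maximum principle, $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Put $W=V_1$ and $Y_i=V_i-V_1$. Let $S$ be the closure of the group generated by the flows of the $JY_i$. By Lemma~\ref{lemma:invariance}, $S$ is a compact torus and $\omega^*\in\M$. Moreover, $W\in\Lie G$ and $\M$ is the set of admissible tuples. Long-time existence follows from Lemma~\ref{lemma:higher}. Take $\theta=\omega^*$, let $\U$ be as in Lemma~\ref{lemma:local}, and put
$$d_G(\omega)=\inf_{g\in G}d(g^*\omega,\omega^*).$$
This function is $G$-invariant and $1$-Lipschitz with respect to $d$.

\paragraph{Step 1: $d_G$ vanishes at every minimizer of $H$ in $\U$.}
Such a minimizer $\omega$ is a soliton, so its $V$-flow stays in the $G$-orbit of $\omega$. This flow converges to a point in the orbit of $\omega^*$. By properness of the action, the two orbits coincide.

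\paragraph{Step 2: every solution enters $\U$ modulo $G$.}
Let $\omega\in\M$. For $s\in[0,1]$, let $\omega^s(t)$ be the $Y$-flow from $(1-s)\omega^*+s\omega$. Then \eqref{eq:speed} holds with $C_0$ independent of $s$. Put $\K=\K_{1+C_0}$. Applying Lemma~\ref{lemma:smoothing} from time $t-1$, we see that for $t>1$ and $g\in G$
\begin{equation}\label{eq:compact}
d(g^*\omega^s(t),\omega^*)\leq1\quad\Longrightarrow\quad g^*\omega^s(t)\in\K.
\end{equation}
Since $\K$ is compact, there is $r\in(0,1)$ such that every point of $\K$ at distance at most $r$ from $\omega^*$ lies in $\U$. The set
$$\K'=\{\omega'\in\K:\ d(\omega',\omega^*)=d_G(\omega')=r\}$$
is compact, and by Step 1 it contains no minimizer of $H$. We may therefore fix $T>1$ such that $H>H_*+C_0/T$ on $\K'$.

Suppose that $d_G(\omega^s(T))=r$ for some $s$. Choose $g_j\in G$ with $d(g_j^*\omega^s(T),\omega^*)\to r$. By \eqref{eq:compact}, a subsequence of $g_j^*\omega^s(T)$ converges smoothly to a point of $\K'$. The value of $H$ at this point is $H(\omega^s(T))\leq H_*+C_0/T$, which is a contradiction.

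The function $s\mapsto d_G(\omega^s(T))$ thus omits the value $r$. It vanishes at $s=0$. It is continuous, because solutions of \eqref{eq:unnorm} depend continuously on their initial data in the uniform norm. Hence $d_G(\omega^1(T))<r$. By \eqref{eq:compact}, $g^*\omega^1(T)\in\U$ for some $g\in G$. The same conclusion holds for the $V$-flow, which differs from the $Y$-flow by elements of $G$.

\paragraph{Step 3: removing the automorphism.}
For $g\in G$ put $c_t(g)=\exp(-tW)\,g\exp(tW)$. If $\omega(t)$ solves the $V$-flow, then so does $c_t(g)^*\omega(t)$. We claim that $c_t(g)$ converges at an exponential rate to an element of $G_W$.

Since $JW$ is a Killing field, the adjoint action of $W$ on the complex Lie algebra $\Lie G$ is diagonalizable with real eigenvalues. Let $Z\neq0$ be an eigenvector, so that $c_t(\exp Z)=\exp(e^{\lambda t}Z)$ with $\lambda\in\R$. Suppose $\lambda>0$, and scale $Z$ so that $\exp(Z)^*\omega^*\in\U$. The $V$-flow from this tuple is $\exp(e^{\lambda t}Z)^*\omega^*$, and it converges. By properness, $\{\exp(sZ):s\geq1\}$ is relatively compact in $G$. But $[Z,W]$ is a nonzero multiple of $Z$, so $\exp(sZ)^*W=W+s[Z,W]$ is unbounded. This contradiction shows that $\lambda\leq0$. The claim follows for $g=\exp Z$ with any $Z\in\Lie G$, and hence for all $g\in G$, since $G$ is connected.

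Finally, let $\omega(t)\in\M$ be any solution of the $V$-flow. By Step 2 there are $T$ and $g$ with $g^*\omega(T)\in\U$. By Lemma~\ref{lemma:local}, $c_t(g)^*\omega(T+t)$ converges exponentially to a point in the $G_W$-orbit of $\omega^*$. By the claim, so does $\omega(T+t)$.
\end{proof}

\section{Convex bodies and toric manifolds}\label{sec:toric}
\subsection{Coercivity and proof of Theorem~\ref{thm:convex}}
We follow the variational scheme of \cite{BB}. Let $P_i$ and $w_i$ be as in Theorem~\ref{thm:convex}. Put $\nu_i=w_i\,dp$ and $b_i=\int p\,d\nu_i$, and assume that $\sum_ib_i=0$.

Consider $k$-tuples of convex functions $f_i:\R^n\to\R$ such that the subgradients of $f_i$ lie in $P_i$ and the Legendre transform $f_i^*$ is integrable on $P_i$. Define
$$D(f)=\sum_i\int_{P_i}f_i^*d\nu_i-\log\int_{\R^n}e^{-\sum_if_i}dx.$$
Since $0=\sum_i b_i$ is an interior point of $\sum_iP_i$, the function $\sum_if_i$ grows at least linearly. The functional $D$ is unchanged when constants are added to the $f_i$. Because $\sum_ib_i=0$, it is also unchanged when all the $f_i$ are translated by the same vector. We may therefore \emph{normalize} $f$ so that $\sum_if_i$ is minimal at $0$ and $f_i(0)=0$ for all $i$. Then $f_i^*\geq0$.

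\begin{lemma}\label{lemma:coercive}
There is a constant $C$ such that every normalized $f$ satisfies
$$D(f)\geq a-n\log(1+a)-C,\qquad\text{where }a=\sum_i\int_{P_i}f_i^*d\nu_i.$$
\end{lemma}
\begin{proof}
Choose $r>0$ such that each $P_i$ contains the ball $B(b_i,2r)$. Since $f_i^*$ is convex and nonnegative, the mean value inequality gives $f_i^*\leq Ca$ on $B(b_i,r)$. Hence $f_i(x)\geq\langle b_i,x\rangle+r|x|-Ca$. Summing over $i$ and using the normalization, we get
\begin{equation}\label{eq:growth}
\sum_if_i(x)\geq(r|x|-Ca)_+.
\end{equation}
Thus $\int e^{-\sum f_i}dx\leq C(1+a)^n$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
If $f$ solves \eqref{eq:real}, then $\nabla f_i$ pushes $e^{-\sum f_j}dx$ forward to $\nu_i$. The function $e^{-\sum f_j}$ and its gradient are integrable, so
$$\sum_ib_i=-\int_{\R^n}\nabla\big(e^{-\sum f_j}\big)dx=0.$$

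Conversely, assume that $\sum_ib_i=0$, and take a normalized minimizing sequence for $D$. It is uniformly Lipschitz, so a subsequence converges locally uniformly to some $f$. By Lemma~\ref{lemma:coercive}, $a$ is bounded along the sequence. Fatou's lemma applies to the first term of $D$. Dominated convergence applies to the second term, by \eqref{eq:growth}. Hence $f$ minimizes $D$. Add a constant to $f_1$ so that $\int e^{-\sum f_j}dx=1$.

Fix $i$ and a continuous function $v$ on $P_i$, and put
$$f_{i,s}(x)=\sup_{p\in P_i}\big(\langle p,x\rangle-f_i^*(p)-sv(p)\big).$$
Then $f_{i,s}^*\leq f_i^*+sv$ and $|f_{i,s}-f_i|\leq|s|\sup|v|$. Wherever $f_i$ is differentiable, $\partial_sf_{i,s}|_{s=0}=-v(\nabla f_i)$. The function
$$s\mapsto s\int_{P_i} v\,d\nu_i-\log\int_{\R^n} e^{-f_{i,s}-\sum_{j\neq i}f_j}dx$$
is minimal at $s=0$. Differentiating shows that $\nabla f_i$ pushes $e^{-\sum f_j}dx$ forward to $\nu_i$.

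Regularity follows from Caffarelli's theory (see \cite[Chapter 4]{Figalli}). Since all subgradients of $f_i$ lie in $P_i$, it solves \eqref{eq:real} in the sense of Alexandrov. Its Monge-Amp\`ere density is locally bounded between positive constants. By the localization theorem, the set where $f_i$ agrees with a supporting affine function is either a point or has no extreme points. In the second case it contains a line. The subgradients of $f_i$ would then lie in a hyperplane, which is impossible. So $f_i$ is strictly convex. The interior $C^{1,\beta}$- and $C^{2,\beta}$-estimates, followed by Schauder estimates for all $i$ at once, show that the $f_i$ are smooth. Finally, $\nabla f_i$ is an injective local diffeomorphism. Its image contains the interior of $P_i$, because $f_i^*$ is finite there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:toric} and Corollary~\ref{cor:flow}}
Let $X$ be toric. We use the standard dictionary, as in \cite[Section 3]{Hultgren}. On the open orbit, an $(S^1)^n$-invariant tuple has the form $\omega_i=dd^cf_i(x)$, where $\nabla f_i$ is a diffeomorphism onto the interior of $P_i$. The function $f_i$ differs from the support function of $P_i$ by a bounded function.

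Take $S=(S^1)^n$ and $Y_i=V_i$, and let $w_i$ be the probability density on $P_i$ proportional to $e^{\langle V_i,p\rangle}$. The measure $\MA_i$ pushes forward to $w_i(\nabla f_i)\det D^2f_i\,dx$ on $\R^n$, and $\mu$ pushes forward to a multiple of $e^{-\sum f_j}dx$. An invariant solution of \eqref{eq:soliton} thus gives a solution of \eqref{eq:real}, and so it forces \eqref{eq:bar}.

The function $W\mapsto\sum_i\log\int_{P_i}e^{\langle V_i+W,p\rangle}dp$ is strictly convex. It is proper because $0$ is an interior point of $\sum_iP_i$. Hence there is a unique toric vector field $W_0$ with
$$\sum_i\mathcal A_{P_i}(V_i+W_0)=0.$$

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Long-time existence follows from Lemma~\ref{lemma:higher}, applied to the vector fields $V_i-V_1$ and the torus generated by the $JV_i-JV_1$, after pulling back by $\exp(tV_1)$.

\emph{(i) implies (iv).} Take $S=(S^1)^n$ and $Y_i=V_i$, so that $G=(\C^*)^n$. Run \eqref{eq:norm} from an invariant tuple. The variation of $f_i^*$ at the point $\nabla f_i(x)$ is minus the variation of $f_i$ at $x$. So, up to additive constants, $E_i=-\int f_i^*d\nu_i$ and $D=\Lambda-\sum_iE_i$, while $-E_i^0$ is the mean of $f_i^*$ over $P_i$. By Jensen's inequality,
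$$\dot D=-H-\sum_i\int_Xu_i\MA_i\leq0.$$

Normalize $f(t)$ at each time. This changes $\omega(t)$ by an element of $G$. By Lemma~\ref{lemma:coercive}, the normalized functions $f_i^*\geq0$ have bounded integrals. The corresponding potentials are therefore bounded above, and $E^0_i$ is bounded below on them. By (D), condition (iii) of Theorem~\ref{thm:general} holds.

We obtain an $(S^1)^n$-invariant soliton $\omega^*$ with vector fields $V_i+W$, where $W\in\Lie(\C^*)^n$. As $JW$ is a Killing field, $W$ is toric. Hence $W=W_0$, which is zero by (i). Theorem~\ref{thm:conv} now gives (iv), and shows that every limit is a pullback of $\omega^*$ by an automorphism preserving each $V_i$.

\emph{(iv) implies (ii), and (ii) implies (iii).} The first implication is clear. By Lemma~\ref{lemma:invariance}, a solution of \eqref{eq:soliton} is admissible, and it is stationary for the $V$-flow. This gives the second.

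\emph{(iii) implies (i).} Let $\omega(t)$ be a convergent admissible solution. Then $\exp(tW_0)^*\omega(t)$ is an admissible solution of the flow with vector fields $V_i+W_0$. These vector fields satisfy \eqref{eq:bar}, so this solution also converges. By properness, $\exp(tW_0)$ stays in a compact subset of $\Aut(X)$ as $t\to\infty$. Hence $W_0=0$.

Finally, any solution of \eqref{eq:soliton} is the limit of its own flow. It is therefore a pullback of $\omega^*$ of the stated form.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
When the vector fields are equal, every tuple is admissible. Apply Theorem~\ref{thm:toric} first with $V_i=V$ and then with $V_i=0$. The equivalence with K-polystability is \cite[Theorem 1]{Hultgren}.
\end{proof}

\begin{thebibliography}{BBEGZ19}

\bibitem[BB13]{BB} R. Berman and B. Berndtsson. \emph{Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties.} Ann. Fac. Sci. Toulouse 22 (2013), 649--711.

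\bibitem[BBEGZ19]{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi. \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties.} J. Reine Angew. Math. 751 (2019), 27--89.

\bibitem[BWN14]{BWN} R. Berman and D. Witt Nystr\"om. \emph{Complex optimal transport and the pluripotential theory of K\"ahler-Ricci solitons.} arXiv:1401.8264.

\bibitem[Ber15]{Berndtsson} B. Berndtsson. \emph{A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry.} Invent. Math. 200 (2015), 149--200.

\bibitem[Che00]{Chen} X. Chen. \emph{The space of K\"ahler metrics.} J. Differential Geom. 56 (2000), 189--234.

\bibitem[CTW17]{CTW} J. Chu, V. Tosatti and B. Weinkove. \emph{On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics.} Ann. PDE 3 (2017).

\bibitem[Dar15]{Darvas} T. Darvas. \emph{The Mabuchi geometry of finite energy classes.} Adv. Math. 285 (2015), 182--219.

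\bibitem[DaH17]{DarvasHe} T. Darvas and W. He. \emph{Geodesic rays and K\"ahler-Ricci trajectories on Fano manifolds.} Trans. Amer. Math. Soc. 369 (2017).

\bibitem[DR16]{DR} T. Darvas and Y. Rubinstein. \emph{Kiselman's principle, the Dirichlet problem for the Monge-Amp\`ere equation, and rooftop obstacle problems.} J. Math. Soc. Japan 68 (2016), 773--796.

\bibitem[DeH18]{DelcroixHultgren} T. Delcroix and J. Hultgren. \emph{Coupled complex Monge-Amp\`ere equations on Fano horosymmetric manifolds.} arXiv:1812.07218.

\bibitem[DS20]{DS} R. Dervan and G. Sz\'ekelyhidi. \emph{The K\"ahler-Ricci flow and optimal degenerations.} J. Differential Geom. 116 (2020), 187--203.

\bibitem[Fig17]{Figalli} A. Figalli. \emph{The Monge-Amp\`ere equation and its applications.} European Mathematical Society, 2017.

\bibitem[FH24]{FH} K. Fujita and Y. Hashimoto. \emph{On the coupled Ding stability and the Yau-Tian-Donaldson correspondence for Fano manifolds.} arXiv:2412.04028.

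\bibitem[Fut88]{Futaki} A. Futaki. \emph{K\"ahler-Einstein metrics and integral invariants.} Lecture Notes in Math. 1314, Springer, 1988.

\bibitem[FZ18]{FutakiZhang} A. Futaki and Y. Zhang. \emph{Coupled Sasaki-Ricci solitons.} arXiv:1812.03784.

\bibitem[GZ17]{GZ} V. Guedj and A. Zeriahi. \emph{Regularizing properties of the twisted K\"ahler-Ricci flow.} J. Reine Angew. Math. 729 (2017), 275--304.

\bibitem[He12]{He} W. He. \emph{$\mathcal F$-functional and geodesic stability.} arXiv:1208.1020.

\bibitem[His19]{Hisamoto} T. Hisamoto. \emph{Geometric flow, multiplier ideal sheaves and optimal destabilizer for a Fano manifold.} arXiv:1901.08480.

\bibitem[Hul17]{Hultgren} J. Hultgren. \emph{Coupled K\"ahler-Ricci solitons on toric Fano manifolds.} arXiv:1711.09881.

\bibitem[HWN18]{HWN} J. Hultgren and D. Witt Nystr\"om. \emph{Coupled K\"ahler-Einstein metrics.} Int. Math. Res. Not., rnx298 (2018).

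\bibitem[Ko\l98]{Kolodziej} S. Ko\l odziej. \emph{The complex Monge-Amp\`ere equation.} Acta Math. 180 (1998), 69--117.

\bibitem[Lah20]{Lahdili} A. Lahdili. \emph{Convexity of the weighted Mabuchi functional and the uniqueness of weighted extremal metrics.} arXiv:2007.01345.

\bibitem[Lem20]{Lempert} L. Lempert. \emph{The principle of least action in the space of K\"ahler potentials.} arXiv:2009.09949.

\bibitem[Nak19]{Nakamura} S. Nakamura. \emph{Calabi type functionals for coupled K\"ahler-Einstein metrics.} arXiv:1905.05326.

\bibitem[ST11]{SzT} G. Sz\'ekelyhidi and V. Tosatti. \emph{Regularity of weak solutions of a complex Monge-Amp\`ere equation.} Anal. PDE 4 (2011), 369--378.

\bibitem[Tak19]{Tak19} R. Takahashi. \emph{Ricci iteration for coupled K\"ahler-Einstein metrics.} arXiv:1901.09754.

\bibitem[Tak21]{Tak21} R. Takahashi. \emph{Geometric quantization of coupled K\"ahler-Einstein metrics.} Anal. PDE 14 (2021).

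\bibitem[TZZZ13]{TZZZ} G. Tian, S. Zhang, Z. Zhang and X. Zhu. \emph{Perelman's entropy and K\"ahler-Ricci flow on a Fano manifold.} Trans. Amer. Math. Soc. 365 (2013), 6669--6695.

\bibitem[TZ07]{TZ07} G. Tian and X. Zhu. \emph{Convergence of K\"ahler-Ricci flow.} J. Amer. Math. Soc. 20 (2007), 675--699.

\bibitem[TZ13]{TZ13} G. Tian and X. Zhu. \emph{Convergence of the K\"ahler-Ricci flow on Fano manifolds.} J. Reine Angew. Math. 678 (2013), 223--245.

\bibitem[WZ04]{WangZhu} X.-J. Wang and X. Zhu. \emph{K\"ahler-Ricci solitons on toric manifolds with positive first Chern class.} Adv. Math. 188 (2004), 87--103.

\bibitem[Wan12]{Wang} Y. Wang. \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations.} Math. Res. Lett. 19 (2012), 939--946.

\bibitem[Yau78]{Yau} S.-T. Yau. \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I.} Comm. Pure Appl. Math. 31 (1978), 339--411.

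\bibitem[Zhu12]{Zhu} X. Zhu. \emph{K\"ahler-Ricci flow on a toric manifold with positive first Chern class.} In: Differential Geometry, Adv. Lect. Math. 22, International Press, 2012.

\end{thebibliography}
\end{document}
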